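\documentclass[11pt]{article}
\usepackage[a4paper,margin=24mm]{geometry}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage{amsmath,amssymb,amsthm,mathtools,microtype}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\M}{\mathcal M}
\newcommand{\E}{\mathcal E}
\newcommand{\C}{\mathcal C}
\newcommand{\e}{\mathbf e}
\newcommand{\rad}{\operatorname{rad}}
\renewcommand{\labelenumi}{\textup{(\roman{enumi})}}
\allowdisplaybreaks[3]
\title{Linear bounds for the arms of crosses and semicrosses\\ in arbitrary translational tilings}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We show that a cross, semicross or quasi-cross that tiles $\Z^n$ by
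translations, $n\ge4$, has arms of length $O(n)$, whether or not the
centres form a lattice. This order of growth is best possible.
For the semicross with arms of length $k$ we obtain $k<9n/4$, where no
polynomial bound was known. For the cross we lower the classical bound
$k\le2n-2$ to $k<1.264\,n$.
The proof averages area and integer moment inequalities over the
coordinate planes. An arithmetic obstruction then extends the lattice
bounds of Stein and Szab\'o, $k\le n-2$ for the semicross and
$k\le n-1$ for the cross, to arbitrary tilings, apart from at most
$O(X^{4/3+\eta})$ pairs $(n,k)$ with $4\le n\le X$. For the cross there
is no exception with $n\le20$. Whether any exception exists is left open.
\end{abstract}

\section{Introduction}\label{sec:introduction}

Let $\e_1,\ldots,\e_n$ be the unit coordinate vectors of $\Z^n$.
For integers $a,b$, the interval $[a,b]$ consists of integers and is
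empty when $b<a$. The symbol $a\bmod p$ denotes the least nonnegative
residue. For integers $k\ge1$ and $0\le l\le k$, put
\[
 T_n(k,l)=\{t\e_i:\ 1\le i\le n,\ t\in[-l,k]\},
 \qquad V=|T_n(k,l)|=n(k+l)+1.
\]
This set is a \emph{quasi-cross}. It is the \emph{$(k,n)$-cross} when
$l=k$ and the \emph{$(k,n)$-semicross} when $l=0$. It tiles $\Z^n$ with
centre set $\C$ if
\begin{equation}\label{eq:tiling}
 \Z^n=\bigsqcup_{\mathbf c\in\C}\bigl(\mathbf c+T_n(k,l)\bigr).
\end{equation}
In coding terms, $\C$ is then a perfect code for a single error that
raises one coordinate by at most $k$ or lowers it by at most $l$.
We speak of a lattice tiling when $\C$ is a subgroup of $\Z^n$.

Real translations give no further parameters. Suppose the cluster
formed by the unit cubes with least vertices in $T_n(k,l)$ tiles $\R^n$.
Shift the tiling so that no translation vector has an integer
coordinate. Every point of $\Z^n$ is then interior to exactly one cube,
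and rounding the translation vectors upwards yields~\eqref{eq:tiling}.

The study of these tilings goes back to Stein~\cite{Stein67}, and the
monograph of Stein and Szab\'o~\cite{SS} gives a full account.
A basic problem is to determine how long the arms can be in a given
dimension. If $k+l+1$ is a prime power and $n=k+l+2$, one may identify
$\Z/(k+l+1)\Z$ with a finite field as a set and lift the Hamming code
of length $n$ to obtain a tiling. Thus the semicross tiles with
$k=n-2$, and the cross with $k=n/2-1$, in infinitely many dimensions.

For lattice tilings the problem becomes one about finite abelian
groups. Stein and Szab\'o showed that a lattice tiling requires
$k\le n-1$ for the cross when $n\ge2$, and $k\le n-2$ for the semicross
when $n\ge3$; see~\cite{Szabo,Stein85} and \cite[Chapter~3]{SS}.
Schwartz~\cite{Schwartz} introduced quasi-crosses as a model of errors
in flash memory. For their lattice tilings he proved $l\le n-1$,
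together with a bound for $k$ that is quadratic in $n$ when $l>n/2-1$.

The lattice hypothesis cannot simply be imposed: Stein~\cite{Stein72}
found a cross in dimension ten that tiles, but not as a lattice.
Much less is known without it. A density count in one coordinate plane
gives
\begin{equation}\label{eq:old}
 (k+1)^2-(k-l)^2\le V;
\end{equation}
see \cite[Chapter~3]{SS} for the cross and Wei and Schwartz~\cite{WS}
in general. For the cross this reads $k\le2n-2$, twice the lattice
bound. For the semicross it says nothing. Hamaker and Stein~\cite{HS}
studied the three-dimensional semicross, or tripod, and
Tiskin~\cite{Tiskin} proved that its packing density tends to zero as
$k\to\infty$. Applied to three-dimensional sections, this shows that
$k$ is bounded for each $n\ge3$. However, the argument rests on the
regularity lemma, and we know of no earlier bound polynomial in $n$.
Our first result shows that the true order of growth is linear for all
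these shapes.

\begin{theorem}\label{thm:main}
Suppose $n\ge4$ and $T_n(k,l)$ tiles $\Z^n$ with some centre set.
\begin{enumerate}
\item If $l=k$, then $6k(k-n)\le(n-2)(2n-9)$. In particular,
$k<\frac{3+\sqrt{21}}6\,n<1.264\,n$.
\item If $l=0$, then $k<9n/4$.
\item In every case, $k+1\le 3n(n-1)/(n-3)$.
\end{enumerate}
\end{theorem}

By the Hamming examples, the bounds in (ii) and (iii) are within
factors $9/4+o(1)$ and $3+o(1)$ of the truth for infinitely many $n$.

We next consider the range between Theorem~\ref{thm:main} and the
lattice bounds. Put $\varepsilon=1$ for the semicross and
$\varepsilon=2$ for the cross, so that $V=\varepsilon nk+1$. For
$n\ge4$, call a semicross with $k\ge n-1$, or a cross with $k\ge n$,
\emph{exceptional} if it tiles $\Z^n$.

\begin{theorem}\label{thm:arithmetic}
If the $(k,n)$-cross or the $(k,n)$-semicross is exceptional, then $V$
is composite, and every prime $p$ dividing $V$ satisfies the equality
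of integers
\begin{equation}\label{eq:residue}
 \varepsilon\,(n\bmod p)\,(k\bmod p)=p-1.
\end{equation}
\end{theorem}

Divisibility of $V$ by $p$ gives \eqref{eq:residue} only as a
congruence. Requiring equality at every prime factor leaves few
parameters.

\begin{corollary}\label{cor:exceptions}
\leavevmode
\begin{enumerate}
\item The size $V$ of an exceptional shape has no prime factor larger
than $n$, unless the shape is a semicross with $k\in\{n+2,2n+3\}$.
\item No cross with $4\le n\le20$ is exceptional.
\item For every $\eta>0$, the number of exceptional shapes with
$n\le X$ is $O_\eta(X^{4/3+\eta})$.
\end{enumerate}
\end{corollary}

Theorem~\ref{thm:main} alone leaves on the order of $X^2$ candidates
in part~(iii). We do not prove that there are no exceptional shapes, so
the full extension of the lattice bounds remains open. For example,
the semicross with $k=n+2$ satisfies \eqref{eq:residue} for every $n$.

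The proof of Theorem~\ref{thm:main} uses all coordinate planes at once,
whereas \eqref{eq:old} uses only one. Long arms force the centres in
each plane to have close neighbours. The $n-1$ planes containing a
given axis must place these neighbours at different distances along
that axis. The same observation drives the lattice proofs
in~\cite{SS,Schwartz}. For general centres we combine it with an area
inequality for the cross and with second moments for the other shapes.
Our framework consists of an invariant mean, the correlation function
of the centres, and the nonnegativity of a product of consecutive
integers; Chen, Huang, and Luo~\cite{CHL} use these tools for tilings
by Lee balls. For Theorem~\ref{thm:arithmetic}, we find a vanishing sum
of roots of unity of $p$-power order and count its terms by their
orders.

Section~2 sets up the mean and the moment inequalities, and states the
two results on tilings that we quote. Section~3 proves the three planar
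estimates. Section~4 derives the arithmetic obstruction and assembles
the proofs.

\section{Preliminaries}\label{sec:preliminaries}
This section fixes the notation and records the tools common to all
three shapes.

Assume \eqref{eq:tiling} with $n\ge2$. Write $T=T_n(k,l)$, $q=k+1$, and
$f=\mathbf1_{\C}$. Since the tiles are disjoint,
\begin{equation}\label{eq:packing}
 (\C-\C)\cap(T-T)=\{\boldsymbol0\}.
\end{equation}
The group $\Z^n$ is amenable~\cite{Day}, so its bounded real functions
admit a positive, translation-invariant linear functional $\M$ with
$\M(1)=1$. Applying it to $\sum_{\mathbf t\in T}f(\mathbf x-\mathbf t)=1$
gives $\M(f)=1/V$. For a bounded function $h$ on $\C$, extended by zero,
put $\E(h)=V\M(h)$. Thus $\E$ is an average over the centres, with
$\E(1)=1$.

We shall use the following form of double counting.

\begin{lemma}\label{lem:transport}
Let $w$ be a bounded function on $\Z^n\times\Z^n$ such that
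$w(\mathbf x,\mathbf y)=0$ unless $\mathbf y-\mathbf x$ lies in a fixed
finite set. Then
\[
 \M_{\mathbf x}\sum_{\mathbf y}w(\mathbf x,\mathbf y)
 =\M_{\mathbf y}\sum_{\mathbf x}w(\mathbf x,\mathbf y).
\]
In particular, if the sets $A(\mathbf c)$, $\mathbf c\in\C$, are
pairwise disjoint and lie within a fixed distance of their centres,
then the indicator of their union has mean $\E(|A|)/V$.
\end{lemma}
\begin{proof}
For each displacement $\mathbf v$, the functions
$w(\mathbf x,\mathbf x+\mathbf v)$ and $w(\mathbf y-\mathbf v,\mathbf y)$
are translates and have the same mean. Sum over the finitely many
$\mathbf v$. For the last assertion, let $w(\mathbf x,\mathbf y)$
indicate that $\mathbf x\in\C$ and $\mathbf y\in A(\mathbf x)$.
\end{proof}

Define the correlation function
\[
 \varrho(\mathbf v)=V\,\M_{\mathbf x}\bigl(f(\mathbf x)f(\mathbf x+\mathbf v)\bigr).
\]
It is nonnegative and even, $\varrho(\boldsymbol0)=1$, and it vanishes
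on the nonzero vectors of $T-T$. The next lemma links the planes that
contain a common axis.

\begin{lemma}\label{lem:capacity}
For every $i$ and every integer $x$,
\[
 \sum_{j\ne i}\sum_{y=1}^k\varrho(x\e_i+y\e_j)\le1,
 \qquad
 \sum_{j\ne i}\sum_{y=1}^k\varrho(x\e_i-y\e_j)\le1.
\]
\end{lemma}
\begin{proof}
The vectors in either sum are distinct, and any two differ by an
element of $T-T$. By \eqref{eq:packing}, at most one of them leads
from a given centre to a centre. Apply $\E$.
\end{proof}

For a finite set $W\subseteq\Z^n$, put
\[
 P(W)=\frac12\sum_{\mathbf v\ne\boldsymbol0}
       |W\cap(W+\mathbf v)|\,\varrho(\mathbf v).
\]
When $W$ is larger than the tile, this quantity cannot be small.

\begin{lemma}\label{lem:moment}
One has
\[
 2V P(W)\ge|W|\,(|W|-V),\qquad P(W)\ge2|W|-3V.
\]
\end{lemma}
\begin{proof}
Let $N(\mathbf x)=|\C\cap(\mathbf x+W)|$. Then $\M(N)=|W|/V$ and
$\M(N(N-1))=2P(W)/V$. The first inequality is
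$\M\bigl((N-|W|/V)^2\bigr)\ge0$. Since $N$ is integer-valued,
$(N-2)(N-3)\ge0$. Hence $N(N-1)\ge4N-6$, which gives the second.
\end{proof}

Section~\ref{sec:arithmetic} also needs two known results. The first
is the dilation lemma.

\begin{lemma}[{\cite[Corollary~25]{HK}}]\label{lem:dilation}
If $a$ is a positive integer coprime to $V$, then
$\sum_{\mathbf t\in T}f(\mathbf x-a\mathbf t)=1$ for all
$\mathbf x\in\Z^n$.
\end{lemma}

The second consists of the lattice bounds. We need them only when $V$
is prime.

\begin{lemma}[{\cite[Chapter~3]{SS}}]\label{lem:lattice}
Let $n\ge3$. A lattice tiling of $\Z^n$ by the $(k,n)$-cross has
$k\le n-1$, and one by the $(k,n)$-semicross has $k\le n-2$.
\end{lemma}

\section{Planar obstructions and contact estimates}\label{sec:planar}
Each estimate below is obtained in the planes parallel to $\e_i,\e_j$
and then averaged over the $n(n-1)$ ordered pairs $(i,j)$.

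\subsection{The cross estimate}
Let $l=k$. Every vector $x\e_i+y\e_j$ with $|x|,|y|\le k$ belongs to
$T-T$, and so does $x\e_i$ with $|x|\le2k$.
For $\mathbf c\in\C$ and $i\ne j$, define the \emph{gap}
$a_{ij}(\mathbf c)$ to be the largest $a\in[0,k]$ such that
\begin{equation}\label{eq:gap}
 \mathbf c+x\e_i+y\e_j\notin\C
 \qquad(1\le x\le k+a,\ |y|\le k).
\end{equation}
The value $a=0$ always qualifies. Put
\[
 g(a)=qa-\frac{a^2}2,
\]
which is increasing on $[0,k]$. We first show that gaps consume area.

\begin{lemma}\label{lem:area}
For $i\ne j$, one has $V\ge q^2+\E(g(a_{ij}))+\E(g(a_{ji}))$.
\end{lemma}
\begin{proof}
Write $a=a_{ij}$ and $b=a_{ji}$, and use $(x,y)$ for $x\e_i+y\e_j$.
Attach to each centre a square and two extensions:
\begin{align*}
 Q(\mathbf c)&=\mathbf c+[0,k]\times[0,k],\\
 A(\mathbf c)&=\mathbf c+[q,k+a(\mathbf c)]\times[0,k],\\
 B(\mathbf c)&=\mathbf c+[0,k]\times[q,k+b(\mathbf c)].
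\end{align*}
Their sizes are $q^2$, $qa(\mathbf c)$, and $qb(\mathbf c)$.

The rectangles $Q(\mathbf c)\cup A(\mathbf c)$ are pairwise disjoint.
Indeed, suppose those of distinct centres $\mathbf c,\mathbf c'$ meet.
After interchanging the centres if necessary,
$\mathbf c'-\mathbf c=(x,y)$ with $0\le x\le k+a(\mathbf c)$ and
$|y|\le k$. This contradicts \eqref{eq:packing} when $x=0$ and
\eqref{eq:gap} when $x\ge1$. Likewise, the rectangles
$Q(\mathbf c)\cup B(\mathbf c)$ are pairwise disjoint.
Let $Q,A,B$ be the unions of the three families. Each is a disjoint
union, and $Q$ meets neither $A$ nor $B$. Hence
$\mathbf1_Q+\mathbf1_A+\mathbf1_B-\mathbf1_{A\cap B}\le1$, and
Lemma~\ref{lem:transport} gives
\begin{equation}\label{eq:inclusion}
 V\ge q^2+q\E(a)+q\E(b)-V\M(\mathbf1_{A\cap B}).
\end{equation}

Suppose $A(\mathbf c)$ meets $B(\mathbf c')$. Then
$\mathbf c'-\mathbf c=(x,y)$, where
\[
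 1\le x\le k+a(\mathbf c),\qquad 1\le-y\le k+b(\mathbf c').
\]
The definition of $a(\mathbf c)$ excludes $-y\le k$, and that of
$b(\mathbf c')$ excludes $x\le k$. Consequently
\[
 \mathbf c'-\mathbf c\in[q,2k]\times[-2k,-q].
\]
By \eqref{eq:packing}, a translate of this box or of its negative
contains at most one centre. Thus each of $\mathbf c,\mathbf c'$
determines the other. Moreover,
\[
 |A(\mathbf c)\cap B(\mathbf c')|\le a(\mathbf c)b(\mathbf c')
 \le\tfrac12a(\mathbf c)^2+\tfrac12b(\mathbf c')^2.
\]
Average over $\mathbf c$, and use Lemma~\ref{lem:transport} to move
the second term from $\mathbf c$ to $\mathbf c'$. Each centre receives
at most one such term, so
$V\M(\mathbf1_{A\cap B})\le\frac12\E(a^2)+\frac12\E(b^2)$.
Substitution in \eqref{eq:inclusion} proves the lemma.
\end{proof}

The gaps along a common axis cannot all be small, and this bounds $k$.

\begin{lemma}\label{lem:cross}
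If $l=k$ and $n\ge3$, then $6k(k-n)\le(n-2)(2n-9)$.
\end{lemma}
\begin{proof}
For $k\le n-1$, the left side is at most $-12$ and the right side is
at least $-3$. Assume therefore that $k\ge n$.

Fix $\mathbf c\in\C$ and $i$. Suppose
$a_{ij}(\mathbf c)=a_{ij'}(\mathbf c)=a<k$ with $j\ne j'$.
By maximality in \eqref{eq:gap}, there are centres
\[
 \mathbf c+(q+a)\e_i+y\e_j,\qquad
 \mathbf c+(q+a)\e_i+y'\e_{j'}
 \qquad(|y|,|y'|\le k).
\]
Their difference lies in $T-T$, so they coincide and $y=y'=0$.
But $q+a\le2k$, so this centre and $\mathbf c$ violate
\eqref{eq:packing}. Hence those of the $n-1$ gaps $a_{ij}(\mathbf c)$
that are less than $k$ are distinct. Listed in increasing order, the
gaps are therefore at least $0,1,\ldots,n-2$, and
\[
 \frac1{n-1}\sum_{j\ne i}g(a_{ij}(\mathbf c))
 \ge\frac1{n-1}\sum_{s=0}^{n-2}g(s)
 =\frac{q(n-2)}2-\frac{(n-2)(2n-3)}{12}.
\]
Averaging Lemma~\ref{lem:area} over all ordered pairs now gives
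\[
 2kn+1\ge(k+1)(k+n-1)-\frac{(n-2)(2n-3)}6.
\]
Equivalently, $6k(k-n)\le(n-2)(2n-3)-6(n-2)$.
\end{proof}

\subsection{The semicross estimate}
Let $l=0$. A square of side $q$ may now contain many centres, so we
count pairs instead. We use the parallelograms
\[
 W_{ij}=\{x\e_i+y\e_j:\ 0\le y\le k,\ 0\le x+y\le k\},
 \qquad |W_{ij}|=q^2.
\]
Let $\overline P$ be the average of $P(W_{ij})$ over all ordered pairs.

\begin{lemma}\label{lem:parallelogram}
One has $24(n-1)\overline P\le q(7k^2+5k+6)$.
\end{lemma}
\begin{proof}
With $u_+=\max(u,0)$, the vector $\mathbf v=x\e_i+y\e_j$ has weight
\[
 |W_{ij}\cap(W_{ij}+\mathbf v)|=(q-|y|)_+\,(q-|x+y|)_+.
\]
Vectors outside this plane have weight zero. The correlation vanishes
on the nonzero vectors with $x=0$, $|y|\le k$, and on those with
$0\le x\le k$, $-k\le y\le0$. Choosing $x>0$ in each pair
$\pm\mathbf v$, we obtain $P(W_{ij})=P'_{ij}+P''_{ij}$, where
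\begin{align*}
 P'_{ij}&=\sum_{\substack{x,y\ge1\\x+y\le k}}
          (q-y)(q-x-y)\,\varrho(x\e_i+y\e_j),\\
 P''_{ij}&=\sum_{1\le a\le y\le k}
          (q-y)(y-a+1)\,\varrho\bigl((k+a)\e_i-y\e_j\bigr).
\end{align*}

The two factors in $P''_{ij}$ have sum $q+1-a$. For each $i$,
Lemma~\ref{lem:capacity} therefore gives
\begin{equation}\label{eq:second-part}
 \sum_{j\ne i}P''_{ij}\le\sum_{a=1}^k\frac{(q+1-a)^2}4
 \le\frac{q(q+1)(2q+1)}{24}.
\end{equation}

For the first sum, put $G(s)=(q-s)(q-s/2)$ when $0\le s\le q$, and
$G(s)=0$ when $s\ge q$. This function is convex and nonnegative.
The vector $x\e_i+y\e_j$ occurs in both $P'_{ij}$ and $P'_{ji}$, with
total weight
\[
 2G(x+y)\le G(2x)+G(2y).
\]
Assign the first term to $(i,j)$ and the second to $(j,i)$.
Lemma~\ref{lem:capacity} yields
\[
 \sum_{i\ne j}P'_{ij}
 \le\sum_{i\ne j}\sum_{x,y=1}^kG(2x)\,\varrho(x\e_i+y\e_j)
 \le n\sum_{1\le x\le q/2}(q-2x)(q-x).
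\]
The last sum over $x$ equals $q(5q^2-12q+7)/24$ for odd $q$ and
$q(5q^2-12q+4)/24$ for even $q$. Together with
\eqref{eq:second-part}, this gives
\[
 24(n-1)\overline P\le q(7q^2-9q+8)=q(7k^2+5k+6).\qedhere
\]
\end{proof}

The first inequality of Lemma~\ref{lem:moment} gives a preliminary
linear bound, which the second then improves.

\begin{lemma}\label{lem:semicross}
If $l=0$ and $n\ge4$, then $k<9n/4$.
\end{lemma}
\begin{proof}
Suppose $k\ge9n/4$, so that $k\ge9$. Since $q^2-V=k(k+2-n)$,
Lemmas~\ref{lem:moment} and~\ref{lem:parallelogram} give
\[
 (7k^2+5k+6)V\ge12(n-1)\,qk(k+2-n).
\]
Using $V<nq$ and $7k^2+5k+6\le k(7k+6)$, we obtain
$n(7k+6)>12(n-1)(k+2-n)$. Thus
\[
 (5n-12)k<12n^2-30n+24\le3n(5n-12),
\]
where the last step is equivalent to $(n-4)(n+2)\ge0$.
Hence $k\le3n-1$ and $q\le4(n-1)$.

Next, $V=nq-(n-1)$, so the second inequality of
Lemma~\ref{lem:moment} gives $\overline P\ge q(2q-3n)+3(n-1)$.
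By Lemma~\ref{lem:parallelogram},
\[
 7k^2+5k+6\ge24(n-1)(2q-3n)+\frac{72(n-1)^2}{q}
 \ge(n-1)(48k+66-72n).
\]
In other words, $F(k)\ge0$ for the convex quadratic
$F(u)=7u^2+5u+6-(n-1)(48u+66-72n)$. However, for $n\ge4$,
\[
 F\Bigl(\frac{9n}4\Bigr)=-\frac9{16}n^2-\frac{75}4n+72<0,
 \qquad F(3n-1)=-9n^2+27n+26<0.
\]
Since $k$ lies between these two arguments, this is a contradiction.
\end{proof}

\subsection{The quasi-cross estimate}
For general $l$, square windows give a bound that is uniform in the
ratio $l/k$.

\begin{lemma}\label{lem:quasi}
If $n\ge4$, then $q\le3n(n-1)/(n-3)$.
\end{lemma}
\begin{proof}
Let $S_{ij}=\{x\e_i+y\e_j:x,y\in[0,k]\}$, and let $P_0$ be the average
of $P(S_{ij})$. For $|x|,|y|\le k$, the vector $x\e_i+y\e_j$ lies in
$T-T$ unless $x,y>l$ or $x,y<-l$. Hence
\[
 P(S_{ij})=\sum_{x,y=l+1}^k(q-x)(q-y)\,\varrho(x\e_i+y\e_j).
\]
Bound the product by $\frac12(q-x)^2+\frac12(q-y)^2$, sum over all
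ordered pairs, and apply Lemma~\ref{lem:capacity}. This gives
\[
 (n-1)P_0\le\sum_{x=l+1}^k(q-x)^2\le\frac{(q-l)^3}3.
\]
By Lemma~\ref{lem:moment}, $q^4\le V(q^2+2P_0)$, and $V\le n(q+l)$.
Put $\lambda=l/q$ and $\gamma=2n/(3(n-1))$, so that $0\le\lambda<1$
and $2/3<\gamma<1$. Division by $q^3$ gives
\[
 q\le(1+\lambda)\bigl(n+\gamma q(1-\lambda)^3\bigr).
\]
If $n<(1-\gamma)q$, it would follow that
\[
 1<(1+\lambda)\bigl(1-\gamma+\gamma(1-\lambda)^3\bigr)
 \le\frac{(1+\lambda)\bigl(1+2(1-\lambda)^3\bigr)}3
 =1-\frac{\lambda(3-4\lambda^2+2\lambda^3)}3\le1.
\]
Therefore $q\le n/(1-\gamma)=3n(n-1)/(n-3)$.
\end{proof}

\section{Arithmetic restrictions on the remaining parameters}
\label{sec:arithmetic}
We now attach a vanishing sum of roots of unity to each prime factor
$p$ of $V$, and compare it with the base-$p$ digits of $k$.

\subsection{Zeros of prime-power order}
For $\mathbf z=(z_1,\ldots,z_n)$ and $\mathbf v\in\Z^n$, write
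$\mathbf z^{\mathbf v}=\prod_iz_i^{v_i}$. Let $\mu_m$ be the group of
complex $m$th roots of unity, let $\mu_{p^\infty}=\bigcup_s\mu_{p^s}$,
and let $\Phi_m$ be the $m$th cyclotomic polynomial.

The next lemma holds for every finite tile and needs no periodicity.
In dimension one it follows from condition (T1) of Coven and
Meyerowitz~\cite{CM}. Its proof refines the Nullstellensatz arguments
of Horak and Kim~\cite{HKAlgebraic} and of Kari and Szabados~\cite{KS}
by keeping track of a single prime.

\begin{lemma}\label{lem:zero}
For every prime $p\mid V$, there is $\mathbf z\in(\mu_{p^\infty})^n$
with $\sum_{\mathbf t\in T}\mathbf z^{\mathbf t}=0$.
\end{lemma}
\begin{proof}
Suppose there is none. In the Laurent ring
$\mathbb Q[X_1^{\pm1},\ldots,X_n^{\pm1}]$, put
\[
 A_j=\sum_{\mathbf t\in T}\mathbf X^{(1+jV)\mathbf t}\quad(0\le j<V),
 \qquad
 U=\prod_{\mathbf v\in T-T}\ \prod_m\Phi_m(\mathbf X^{\mathbf v}),
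\]
where $m$ runs over the divisors of $V$ having a prime factor other
than $p$. For each such $m$, the value $\Phi_m(1)$ is one or a prime
different from $p$. Thus $p\nmid U(\mathbf1)$.

We claim that $U$ vanishes at every common zero
$\mathbf y\in(\mathbb C^\times)^n$ of the $A_j$.
Partition $T$ into classes according to the value of
$\mathbf y^{V\mathbf t}$. There are at most $V$ classes, so the
equations $A_j(\mathbf y)=0$ and the Vandermonde determinant give
$\sum_{\mathbf t\in K}\mathbf y^{\mathbf t}=0$ for each class $K$.
If $\mathbf v$ is a difference of two elements of one class, then
$\mathbf y^{\mathbf v}\in\mu_V$. Let $L$ be the subgroup generated by
these differences.

Suppose all these roots of unity lie in $\mu_{p^\infty}$. That group
is divisible, so the homomorphism $\mathbf v\mapsto\mathbf y^{\mathbf v}$
on $L$ extends to a homomorphism $\mathbf v\mapsto\mathbf z^{\mathbf v}$
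from $\Z^n$ to $\mu_{p^\infty}$. For $\mathbf t_0\in K$,
\[
 \sum_{\mathbf t\in K}\mathbf z^{\mathbf t}
 =\mathbf z^{\mathbf t_0}\mathbf y^{-\mathbf t_0}
   \sum_{\mathbf t\in K}\mathbf y^{\mathbf t}=0.
\]
Summing over $K$ contradicts our assumption. Hence some
$\mathbf y^{\mathbf v}$, with $\mathbf v\in T-T$, has one of the orders
$m$ occurring in $U$. This proves the claim.

By the Nullstellensatz, $U^r=\sum_jB_jA_j$ for some $r\ge1$ and
rational Laurent polynomials $B_j$. Let $\mathbf X^{\mathbf v}$ act on
functions by $h(\mathbf x)\mapsto h(\mathbf x-\mathbf v)$.
Lemma~\ref{lem:dilation} gives $A_jf=1$, while $A_j(\mathbf1)=V$.
Therefore
\[
 U^rf=\sum_jB_j(\mathbf1)=\frac{U(\mathbf1)^r}{V}.
\]
The left side is integer-valued, so $p\mid U(\mathbf1)$, a
contradiction.
\end{proof}

We shall also use the following standard fact. A finite multiset in
$\mu_{p^\infty}$ with sum zero is a union of cosets of $\mu_p$, counted
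with multiplicity. Indeed, write its elements as powers of a primitive
$p^s$th root of unity, with $s\ge1$. The resulting polynomial of degree
less than $p^s$ is divisible by
$\Phi_{p^s}(X)=\sum_{j=0}^{p-1}X^{jp^{s-1}}$, so its coefficients have
period $p^{s-1}$.

\subsection{Digit identities}
Counting group elements by their orders is a familiar step for lattice
tilings~\cite{SS}. Here we apply it to the multiset supplied by
Lemma~\ref{lem:zero}.

\begin{lemma}\label{lem:digits}
Suppose $T$ is a cross or a semicross with $k\ge n-1$. Then
\eqref{eq:residue} holds for every prime $p\mid V$.
\end{lemma}
\begin{proof}
Choose $\mathbf z$ as in Lemma~\ref{lem:zero}, and put $N=\varepsilon n$.
Let $w_1,\ldots,w_N$ be the list $z_1,\ldots,z_n$ for the semicross,
and the list $z_1^{\pm1},\ldots,z_n^{\pm1}$ for the cross.
The multiset
\[
 \mathcal Z=\{1\}\uplus\{w_i^t:\ 1\le i\le N,\ 1\le t\le k\}
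\]
has sum zero, and is thus a union of cosets of $\mu_p$.
For $s\ge0$, let $N_s$ be the number of indices $i$ for which $w_i$
has order $p^s$. Each $N_s$ is divisible by $\varepsilon$. Put
\[
 K_s=\lfloor k/p^s\rfloor,\qquad d_s=K_s-pK_{s+1}.
\]
The $d_s$ are the digits of $k$ in base $p$. Since $p\mid Nk+1$, we have
$d_0\ne0$ and $p\nmid\varepsilon$.

The multiset $\mathcal Z$ has $1+N_0k+\sum_{s\ge1}N_sK_{s-1}$ elements
in $\mu_p$, of which $1+N_0k+\sum_{s\ge1}N_sK_s$ equal one.
The first number is $p$ times the second, so
\begin{equation}\label{eq:digit-sum}
 \sum_{s\ge1}N_sd_{s-1}=(p-1)(1+N_0k).
\end{equation}
The left side is at most $(p-1)(N-N_0)$, whence $N_0(k+1)\le N-1$.
If $N_0>0$, then $N_0\ge\varepsilon$ and $k+1<n$, contrary to the
hypothesis. Thus $N_0=0$.

For $r\ge2$, the roots of order exactly $p^r$ form a union of cosets
of $\mu_p$. Their number in $\mathcal Z$ is therefore divisible by $p$.
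A root $w_i$ of order $p^{r+j}$ contributes $K_j-K_{j+1}$ of them.
Since $K_j\equiv d_j\pmod p$,
\begin{equation}\label{eq:level}
 \sum_{j\ge0}N_{r+j}(d_j-d_{j+1})\equiv0\pmod p\qquad(r\ge2).
\end{equation}
Let $h$ be the least index with $d_h\ne d_{h+1}$; it exists because
$d_0\ne0$. We claim that $p\mid N_s$ for all $s\ge h+2$.
Otherwise take the largest $s\ge h+2$ with $p\nmid N_s$, and put
$r=s-h$ in \eqref{eq:level}. The terms with $j<h$ vanish, those with
$j>h$ are divisible by $p$, and the term $N_s(d_h-d_{h+1})$ is not.
This proves the claim.

The nonnegative terms on the left of \eqref{eq:digit-sum} have total
$p-1$. Those with $s\ge h+2$ are multiples of $p$, so they vanish.
In the others, $d_{s-1}=d_0$. With $N'=N_1+\cdots+N_{h+1}$, we obtain
\[
 N'd_0=p-1,\qquad \varepsilon n\equiv N'\pmod p.
\]
Thus $N'/\varepsilon$ is an integer in $[1,p-1]$ congruent to $n$,
and so equals $n\bmod p$. Since $d_0=k\bmod p$, this is
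\eqref{eq:residue}.
\end{proof}

\subsection{Small dimensions and completion of the proofs}
It remains to collect the estimates and examine the parameters that
satisfy them.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The three parts follow from Lemmas~\ref{lem:cross},
\ref{lem:semicross}, and~\ref{lem:quasi}. For the second assertion of
part~(i), note that $(n-2)(2n-9)<2n^2$. Hence $3k^2-3kn-n^2<0$, which
gives $k<(3+\sqrt{21})n/6$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:arithmetic}]
Lemma~\ref{lem:digits} gives \eqref{eq:residue}. Suppose $V=p$ is prime,
and choose $\mathbf z$ as in Lemma~\ref{lem:zero}. The $p$ values
$\mathbf z^{\mathbf t}$, $\mathbf t\in T$, form a single coset of
$\mu_p$ containing one. As $T$ contains every $\e_i$, the homomorphism
$\mathbf v\mapsto\mathbf z^{\mathbf v}$ maps $\Z^n$ onto $\mu_p$ and is
bijective on $T$. Its kernel gives a lattice tiling, as in the theorem
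on tiles of prime size in~\cite{Szegedy,HKAlgebraic}. This contradicts
Lemma~\ref{lem:lattice}.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:exceptions}]
For part~(i), let $p>n$ be a prime factor of $V$. By \eqref{eq:residue},
$p\equiv1\pmod{\varepsilon n}$. The cofactor $V/p$ exceeds one and
satisfies the same congruence. Hence
\[
 V=(\varepsilon un+1)(\varepsilon vn+1),\qquad
 k=\varepsilon uvn+u+v
\]
for positive integers $u,v$. Theorem~\ref{thm:main} forces
$\varepsilon=1$ and $uv\le2$, so $k=n+2$ or $k=2n+3$.

For part~(ii), consider an exceptional cross with $n\le20$, and put
$j=k-n\ge0$. Theorem~\ref{thm:main}(i) gives $n\ge5$. It also gives
$j\le3$, since $24(n+4)>(n-2)(2n-9)$ in this range. Thus
$51\le V\le921$. By part~(i), every prime $p\mid V$ is at most $n$.
The residues $a=n\bmod p$ and $b=k\bmod p$ satisfy $2ab=p-1$ and
$b-a\equiv j\pmod p$. The complete list of solutions with $p\le19$ is
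\[
\begin{array}{c|cccc}
 j&0&1&2&3\\\hline
 (p,a)&(3,1),\ (19,3)&(5,1),\ (13,2)&(7,1),\ (17,2)&(3,1)
\end{array}
\]
If $p\ge13$, then $p\le n\le20$ forces $n=p+a$. This leaves
$(n,j)=(15,1)$ and $(19,2)$, for which $V=13\cdot37$ and
$V=17\cdot47$. Both have a prime factor larger than $n$.
Hence $V$ is a power of $3,5,7,3$ for $j=0,1,2,3$, respectively.
The identity $(2n+j)^2=2V-2+j^2$ then requires a square in the table
\[
\begin{array}{c|cccc}
 j&0&1&2&3\\\hline
 V&81,\,243,\,729&125,\,625&343&81,\,243,\,729\\
 2V-2+j^2&160,\,484,\,1456&249,\,1249&688&169,\,493,\,1465
\end{array}
\]
The only squares are $484$ and $169$. They give $n=11$ and $n=5$,
neither of which has the required residue one modulo three.

For part~(iii), by dyadic summation it suffices to count the
exceptional shapes with $X/2<n\le X$, where $X$ is large. For these,
$k\le3X$ and $V\ge X^2/8$. By part~(i), every prime factor of $V$ is at
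most $2n+1\le X^{4/3}$. Consequently $V$ has a divisor $d$ with
\[
 X^{2/3}\le d\le X^{4/3}.
\]
Indeed, take a prime factor that is at least $X^{2/3}$ if there is one.
Otherwise multiply prime factors until the product first reaches
$X^{2/3}$.

Fix $d$, and let $\rad(d)$ be the product of its distinct prime
factors. By \eqref{eq:residue}, the residue $n\bmod p$ divides $p-1$
for every prime $p\mid d$. With $\tau$ the divisor function, $n$
therefore lies in at most
\[
 \prod_{p\mid d}\tau(p-1)\ll_\eta d^{\eta}
\]
classes modulo $\rad(d)$; here we used $\tau(p-1)\le p^\eta$ for all but
finitely many $p$. Given $n$, the congruence
$\varepsilon nk\equiv-1\pmod d$ determines $k$ modulo $d$.
Furthermore, for $D\ge1$,
\[
 \sum_{d\le D}\frac1{\rad(d)}
 \le D^\eta\sum_{d\ge1}\frac{d^{-\eta}}{\rad(d)}
 =D^\eta\prod_p\Bigl(1+\frac1{p(p^\eta-1)}\Bigr)\ll_\eta D^\eta.
\]
The number of exceptional shapes under consideration is thus
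\begin{align*}
 &\ll_\eta\sum_{X^{2/3}\le d\le X^{4/3}}
   d^\eta\Bigl(\frac X{\rad(d)}+1\Bigr)\Bigl(\frac Xd+1\Bigr)\\
 &\ll_\eta X^{4\eta/3}
   \Bigl(X^{4/3}\sum_{d\le X^{4/3}}\frac1{\rad(d)}+X\log X+X^{4/3}\Bigr)
  \ll_\eta X^{4/3+3\eta}.
\end{align*}
Replacing $\eta$ by $\eta/3$ completes the proof.
\end{proof}

\end{document}
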